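\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=31mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\D}{\mathcal D_s^t}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\re}{Re}

\title[Constant holomorphic sectional curvature without compactness]
{Constant holomorphic sectional curvature without compactness:
LCK manifolds and threefolds with $J$-invariant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Nie conjectured that a compact Hermitian manifold is K\"ahler if one
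of its canonical metric connections has nonzero constant holomorphic sectional
curvature. For every canonical connection other than the Chern connection, we
classify the locally conformally K\"ahler metrics of constant holomorphic
sectional curvature, in all dimensions and with no global hypothesis. For a
nonzero constant, the metric is K\"ahler unless the connection lies on one of
three explicit curves. Each of these curves carries complete non-K\"ahler
examples, but none of finite volume. We also classify the Hermitian threefolds
with $J$-invariant Riemannian curvature and constant Levi-Civita holomorphic
sectional curvature. The compact ones are K\"ahler or flat.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A K\"ahler metric of constant holomorphic sectional curvature is locally one
of the three \emph{complex space forms} $\C\mathbb P^n$, $\C^n$,
$\C\mathbb H^n$. This is a local fact. For a Hermitian manifold $(M^n,J,h)$
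the corresponding problem depends on a choice of connection, and it has mostly
been studied on compact manifolds.

Write $\nabla^c$, $\nabla^b$ and $\nabla^{LC}$ for the Chern, Bismut and
Levi-Civita connections. They span the plane of \emph{canonical metric
connections}
\[
 \D=(1-s)\Bigl(\frac{1+t}{2}\nabla^c+\frac{1-t}{2}\nabla^b\Bigr)+s\nabla^{LC},
 \qquad (t,s)\in\{s\neq1\}\cup\{(0,1)\},
\]
in which $s=0$ is the line of Gauduchon connections. The holomorphic sectional
curvature $H^D$ of $\D$ depends on $(t,s)$ only through
\[
 \chi=(1-t+ts)^2+s^2
\]
(see \cite{ChenNie}). The Chern connection is the only one with $\chi=0$. The
Levi-Civita connection has $\chi=2$, and the Bismut connection has $\chi=4$.
The main problems for $\chi>0$ are the following.

\begin{conjecture}\label{conj:LC}
A compact Hermitian manifold with $n\geq2$ and $H^{LC}\equiv c$ is K\"ahler
if $c\neq0$, and is flat if $c=0$.
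\end{conjecture}

\begin{conjecture}[Chen--Nie \cite{ChenNie}, nonzero case]\label{conj:CN}
A compact Hermitian manifold with $n\geq2$ and $H^D\equiv c\neq0$ is K\"ahler.
\end{conjecture}

For the Chern connection, Wang and Zheng \cite{WZ} have proved
Conjecture~\ref{conj:CN} in all dimensions. Earlier, Qin and Tian \cite{QT}
proved it for threefolds, without using compactness. When $c=0$, compact
threefolds are Chern flat \cite{ChenLi,CZ3}, while non-flat examples exist for
$n\geq7$ \cite{QT}.

Much less is known when $\chi>0$. Both conjectures hold on surfaces
\cite{SS,ADM,ChenNie}. They also hold for compact locally conformally K\"ahler
(LCK) manifolds. Following the work of Chen--Chen--Nie \cite{CCN} and
Huang--Wan \cite{HW} on the Chern connection, Chen and Zheng \cite{CZ} treated
the Levi-Civita and Bismut connections, and Chen and Li \cite{ChenLi} treated
all $\D$. The proofs in \cite{HW,ChenLi} rest on the classification of compact
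Bochner--K\"ahler manifolds and on the uniformization of compact Bochner-flat
LCK manifolds. They leave open which part of the rigidity is local. Some
global hypothesis is needed, since real hyperbolic space has orthogonal
complex structures.

We answer this question for LCK metrics. Let $g_0$ be the Euclidean metric. On
the Siegel domain
\[
 \mathcal S=\{(z,w)\in\C^{n-1}\times\C:\ \rho:=-2\re w-|z|^2>0\}
\]
consider the Hermitian form
\[
 \omega_{\mathcal S}=2\rho\,\ii\,\partial\bar\partial|z|^2
 +\ii\,\partial\rho\wedge\bar\partial\rho .
\]

\begin{theorem}\label{thm:local}
Let $(M^n,h)$, $n\geq2$, be a connected LCK manifold which is not K\"ahler.
Suppose that $H^D\equiv c$ for a connection with $\chi>0$. Then, near each
point of an open dense set, $h$ is holomorphically homothetic to one of the
following.
\begin{itemize}
\item[(a)] $\chi$ is arbitrary and $c=0$: the metric $|z|^{-8/\chi}g_0$ on
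$\C^n\setminus\{0\}$.
\item[(b)] $\chi=2$: an LCK metric of constant sectional curvature $c$.
\item[(c)] $\chi=2$: a warped product $g_\Sigma+\varphi^2g_F$ with the product
complex structure. Here $\Sigma$ is a Riemann surface of curvature $c$, the
function $\varphi>0$ is nonconstant with $\Hess\varphi=-c\varphi\,g_\Sigma$,
and $F^{n-1}$ is K\"ahler with constant holomorphic sectional curvature
$k=|d\varphi|^2+c\varphi^2\neq0$.
\item[(d)] $\chi=4$ and $c<0$: the metric $|\re z|^{-2}g_0$ on
$\C^n\setminus\ii\,\R^n$.
\item[(e)] $\chi=20$ and $c<0$: the metric $\rho^{-2}\omega_{\mathcal S}$ on
$\mathcal S$.
\item[(f)] $\chi=4/9$ and $c=0$: the metric $\omega_{\mathcal S}$ on
$\mathcal S$.
\end{itemize}
Conversely, each of these metrics has constant $H^D$ for the stated $\chi$.
\end{theorem}

Thus for LCK metrics Conjecture~\ref{conj:CN} is a local statement unless
$\chi\in\{2,4,20\}$. On the Gauduchon line these exceptions are
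$t=1\pm\sqrt2$, $t=-1,3$ and $t=1\pm2\sqrt5$. The metric (d) is the degenerate
limit of the admissible Hopf metrics of \cite{ChenNie}, which is discarded by
compactness in \cite{ChenLi}. We have not found the metric (e), or the value
$\chi=20$, in the literature. This metric is homogeneous, and it differs from
the Bergman metric of $\mathcal S$ only by the factor $2$ in
$\omega_{\mathcal S}$.

\begin{theorem}\label{thm:complete}
In Theorem~\ref{thm:local}, assume that $h$ is complete. Then, up to scaling,
one of the following holds.
\begin{itemize}
\item[(i)] $c=0$, $\chi=4$, and the universal cover is
$(\C^n\setminus\{0\},|z|^{-2}g_0)$.
\item[(ii)] $c<0$, $\chi=2$, and the universal cover is isometric to real
hyperbolic space or to a warped product {\rm(c)} with $\Sigma=\mathbb H^2$
and $F=\C\mathbb H^{n-1}$.
\item[(iii)] $c<0$, $\chi=4$ or $20$, and the universal cover is that of
{\rm(d)} or {\rm(e)}, respectively.
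\end{itemize}
If $M$ has finite volume, then only {\rm(i)} occurs.
\end{theorem}

In particular, when $\chi>0$, a complete LCK manifold with $H^D\equiv c>0$ is
$\C\mathbb P^n$. For globally constant curvature, the rigidity theorems of
\cite{CZ,ChenLi} extend to complete metrics of finite volume.

Next we drop the LCK assumption. The Riemannian curvature is
\emph{$J$-invariant} if $R(JX,JY,JZ,JW)=R(X,Y,Z,W)$. This is Gray's third
identity \cite{Gray}. Constant holomorphic sectional curvature under Gray's
identities was studied by Gray and Vanhecke \cite{GV}.

\begin{theorem}\label{thm:three}
Let $(M^3,h)$ be a connected Hermitian threefold with $J$-invariant Riemannian
curvature and $H^{LC}\equiv c$. Then $h$ is K\"ahler, or has constant
sectional curvature, or is LCK and of type {\rm(c)} on an open dense set. If
$M$ is compact, or if $h$ is complete and $c\geq0$, then $h$ is K\"ahler or
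flat.
\end{theorem}

The local statement fails for $n=4$, because of quaternionic space forms with
a compatible complex structure. We stress that Conjectures~\ref{conj:LC} and
\ref{conj:CN} are not settled here. For general Hermitian metrics with
$\chi>0$ and $n\geq3$ they remain open.

Section~\ref{sec:prelim} sets up the conformal equation. The starting point,
that the local K\"ahler metrics are Bochner-flat, is taken from
\cite{HW,ChenLi}. Section~\ref{sec:reduction} reduces the equation to one
variable, and Section~\ref{sec:local} solves it.
Theorems~\ref{thm:complete} and \ref{thm:three} are proved in
Sections~\ref{sec:complete} and \ref{sec:three}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Metrics and curvature tensors are extended complex multilinearly. For a metric
connection we put $R(X,Y,Z,W)=h(R(X,Y)Z,W)$ and
$H(v)=R(v,\bar v,v,\bar v)/|v|^4$ for $v\in T^{1,0}M$.

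On a K\"ahler manifold we use unitary frames $\{e_i\}$. Subscripts denote
covariant derivatives, and repeated Latin indices are summed. For a real
function $\xi$ we have $|\partial\xi|^2=\xi_k\xi_{\bar k}=\frac12|d\xi|^2$
and
\begin{equation}\label{eq:ricci}
 \xi_{i\bar j,k}=\xi_{k\bar j,i},\qquad
 \xi_{ik,\bar j}=\xi_{i\bar j,k}+R_{k\bar ji\bar l}\,\xi_l .
\end{equation}
Hence $U=|\partial\xi|^2$ satisfies the Bochner formula
\begin{equation}\label{eq:bochner}
 U_{i\bar j}=\xi_{ki}\overline{\xi_{kj}}+\xi_{i\bar k}\xi_{k\bar j}
 +\xi_{i\bar j,k}\xi_{\bar k}+\xi_{i\bar j,\bar k}\xi_k
 +R_{i\bar jk\bar l}\,\xi_{\bar k}\xi_l .
\end{equation}

\subsection{The conformal equation}
An LCK metric can be written locally, and globally on the universal cover, as
$h=e^{2f}g$ with $g$ K\"ahler. The one-form $df$ descends to $M$, and it
vanishes exactly when $h$ is K\"ahler. By the conformal formula of
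\cite{ChenNie} (see also \cite[Sections 3.1 and 6.1]{ChenLi}), every $g$-unit
vector $v$ satisfies
\[
 e^{2f}H^D(v)=H_g(v)-2f_{v\bar v}+\chi\bigl(|f_v|^2-|\partial f|^2\bigr).
\]
From now on $\chi>0$, and we put
\[
 a=\frac\chi2,\qquad m=2-\frac2a<2,\qquad b=-\frac{ac}2,\qquad
 \xi=e^{-af},\qquad U=|\partial\xi|^2 .
\]
Thus $h=\xi^{-2/a}g$. Define a function $\lambda$ and a Hermitian tensor $S$
by
\begin{align}
 U&=\lambda\xi+b\,\xi^m,\label{eq:U}\\
 \xi_{i\bar j}&=\lambda\delta_{ij}-a\xi S_{i\bar j}.\label{eq:hess}
\end{align}
Then $H^D\equiv c$ says that $H_g(v)=2S_{v\bar v}$ for all unit vectors $v$.
By polarization this is
\begin{equation}\label{eq:curv}
 R^g_{i\bar jk\bar l}=\tfrac12\bigl(S_{i\bar j}\delta_{kl}
 +S_{k\bar l}\delta_{ij}+S_{i\bar l}\delta_{kj}+S_{k\bar j}\delta_{il}\bigr).
\end{equation}

In particular $g$ is Bochner--K\"ahler, so it is real analytic in holomorphic
coordinates \cite{Bryant}. The trace of \eqref{eq:hess}, with $\lambda$ taken
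from \eqref{eq:U}, is an analytic elliptic equation for $\xi$. Hence $\xi$ and
$h$ are real analytic too. If $M$ is connected and $h$ is not K\"ahler, then
$d\xi\neq0$ on an open dense set.

\subsection{The Bianchi identity}
The following lemma is standard \cite{Bryant}. We include the proof to fix the
constants.

\begin{lemma}\label{lem:bianchi}
Let $\tau=\frac{2}{n+2}\,\partial\tr S$. Then
\begin{equation}\label{eq:dS}
 S_{i\bar j,k}=\tau_i\delta_{kj}+\tfrac12\tau_k\delta_{ij},
 \qquad \tau_{i,k}=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $X,Y$ be of type $(1,0)$ and $W$ of type $(0,1)$. By \eqref{eq:curv}, the
second Bianchi identity reads
\[
 \bigl(2(\nabla_YS)(X,W)-(\nabla_XS)(Y,W)\bigr)g(X,W)
 =(\nabla_XS)(X,W)\,g(Y,W).
\]
The polynomial $g(X,W)$ is irreducible since $n\geq2$. So
$(\nabla_XS)(X,W)=\frac32\tau(X)g(X,W)$ for some $(1,0)$-form $\tau$. Divide
by $g(X,W)$ and combine the result with the same equation with $X,Y$
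exchanged. This gives the first formula, and its trace identifies $\tau$.
Finally, $S_{i\bar j,kp}$ and $\tau_{k,p}$ are symmetric in $k,p$. Hence
$\tau_{i,p}\delta_{kj}=\tau_{i,k}\delta_{pj}$, and so $\tau_{i,k}=0$.
\end{proof}

\section{Reduction to one variable}\label{sec:reduction}

We work where $d\xi\neq0$ and shrink to smaller open sets freely. Unless
stated otherwise, the frame satisfies $\xi_\alpha=0$ and $\xi_n>0$, where
Greek indices run from $1$ to $n-1$ and are not summed.

Differentiating \eqref{eq:hess} gives
\begin{equation}\label{eq:third}
 \xi_{i\bar j,k}=\lambda_k\delta_{ij}-a\xi_kS_{i\bar j}
 -a\xi\bigl(\tau_i\delta_{kj}+\tfrac12\tau_k\delta_{ij}\bigr).
\end{equation}
The left side is symmetric in $i,k$. Therefore
\begin{equation}\label{eq:q}
 \xi_kS_{i\bar j}-\xi_iS_{k\bar j}=q_k\delta_{ij}-q_i\delta_{kj},
 \qquad\text{where}\quad q=\frac1a\,\partial\lambda+\frac\xi2\,\tau .
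\end{equation}
Taking $(i,k)=(\alpha,n)$, we find a real function $\sigma$ with
\begin{equation}\label{eq:block}
 S_{\alpha\bar\beta}=\sigma\delta_{\alpha\beta},\qquad
 q_n=\sigma\xi_n,\qquad q_\alpha=-\xi_nS_{\alpha\bar n}.
\end{equation}
If $n\geq3$, the choice $(i,k)=(\alpha,\beta)$ with $\alpha\neq\beta$ gives
$q_\alpha=0$. So in that case $e_n$ is an eigenvector of $S$.

\begin{proposition}\label{prop:reduction}
Suppose that $\tau\neq0$ and that $S$ is not a multiple of $g$. Then, on an
open dense subset, $S_{\alpha\bar n}=0$ and $\tau_\alpha=0$, and $U$,
$\lambda$, $\sigma$ are locally functions of $\xi$. Moreover
\begin{equation}\label{eq:eigen}
 \partial\sigma=\tfrac12\tau,\qquad \partial S_{n\bar n}=\tfrac32\tau .
\end{equation}
\end{proposition}

\begin{proof}
First let $n\geq3$. The eigenvalue $\sigma$ has multiplicity $n-1$, so
$S_{\alpha\bar\beta,k}=\sigma_k\delta_{\alpha\beta}$. Taking $k=\beta\neq
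\alpha$ in \eqref{eq:dS} gives $\tau_\alpha=0$. The diagonal entries of
\eqref{eq:dS} then give \eqref{eq:eigen}. Since $q=\sigma\,\partial\xi$, we
have $d\lambda=a\sigma\,d\xi-a\xi\,d\sigma$. Applying $d$ yields
$d\sigma\wedge d\xi=0$. Hence $\sigma$ and $\lambda$ are functions of $\xi$,
and so is $U$ by \eqref{eq:U}.

Now let $n=2$. The trace of \eqref{eq:q} is
$q_i+S_{i\bar k}\xi_k=(\tr S)\xi_i$. Differentiating \eqref{eq:U}, we obtain
\begin{equation}\label{eq:Z}
 \xi_{ik}\xi_{\bar k}
 =\bigl(a\xi\tr S+mb\,\xi^{m-1}\bigr)\xi_i-\tfrac a2\,\xi^2\tau_i .
\end{equation}
Apply $\nabla_{\bar j}$ and work modulo Hermitian matrices. As
$\partial\tr S=2\tau$, the right side gives
$2a\xi\,\xi_i\bar\tau_j-a\xi\,\tau_i\xi_{\bar j}$. By \eqref{eq:ricci} and
\eqref{eq:third}, and because $q_k\xi_{\bar k}$ is real, the left side gives
$-a\xi\,\tau_i\xi_{\bar j}-a\xi\,\tau_k\xi_{\bar k}\,\delta_{ij}$. Thus the
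matrix
\[
 2\xi_i\bar\tau_j+\tau_k\xi_{\bar k}\,\delta_{ij}
\]
is Hermitian. Its entries show that $\tau_1=0$ and that $\tau_2$ is real. So
$\tau=\phi\,\partial\xi$ with $\phi$ real and nonzero. Since
$d\tr S=2\phi\,d\xi$, both $\tr S$ and $\phi$ are functions of $\xi$. From
$\tau_{i,k}=0$ we get $\xi_{ik}=-(\phi'/\phi)\xi_i\xi_k$, and \eqref{eq:Z}
becomes
\[
 -\frac{\phi'}{\phi}\,U=a\xi\tr S-\frac a2\,\xi^2\phi+mb\,\xi^{m-1}.
\]
If $\phi$ were constant, the right side would equal
$\frac32a\phi\,\xi^2+C\xi+mb\,\xi^{m-1}$ for a constant $C$. This cannot
vanish on an interval, because $m<2$. So $\phi'\neq0$ generically, and $U$ and
$\lambda$ are functions of $\xi$. Then $q_1=0$, and $S_{1\bar2}=0$ by
\eqref{eq:block}. Finally \eqref{eq:dS} gives \eqref{eq:eigen}, so $\sigma$ is
a function of $\xi$.
\end{proof}

\section{The local classification}\label{sec:local}

Near each point of an open dense set, one of three things happens: $S$ is a
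multiple of $g$; or $S$ is not a multiple of $g$ and $\tau\equiv0$; or
Proposition~\ref{prop:reduction} applies. We treat these in turn.

\subsection{The case of a complex space form}\label{subsec:space}
Let $S=\frac k2g$. By \eqref{eq:dS}, $\tau=0$ and $k$ is constant. By
\eqref{eq:q}, $\lambda=\frac{ak}2\xi+\lambda_0$ with $\lambda_0$ constant.
Hence
\[
 \xi_{i\bar j}=\lambda_0\delta_{ij},\qquad
 U=\tfrac{ak}2\,\xi^2+\lambda_0\xi+b\,\xi^m,\qquad
 \xi_{ik}\xi_{\bar k}=(U'-\lambda_0)\xi_i ,
\]
where primes denote $d/d\xi$. The Bochner formula \eqref{eq:bochner} becomes
\begin{equation}\label{eq:HH}
 \xi_{ki}\overline{\xi_{kj}}
 =\bigl(\lambda_0(U'-\lambda_0)-\tfrac k2U\bigr)\delta_{ij}
 +\bigl(U''-\tfrac k2\bigr)\xi_i\xi_{\bar j}.
\end{equation}
Contracting with $\xi_{\bar i}\xi_j$ gives
\[
 (U'-\lambda_0)(U'-2\lambda_0)=U(U''-k).
\]
This identity between analytic functions of $\xi$ holds on all of
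$(0,\infty)$. Its leading term as $\xi\to\infty$ gives $a(a+1)k^2=0$. So $g$
is flat, and the identity reduces to
\[
 mb\,\bigl(b\,\xi^{m-1}-m\lambda_0\bigr)=0 .
\]

Suppose that $mb=0$. Then $\xi_{ik}=0$ by \eqref{eq:HH}, so $\xi$ is
$\lambda_0|z|^2$ plus an affine function. If $b=0$, the equation
$U=\lambda_0\xi$ forces $\xi=\lambda_0|z|^2$ after a translation. This is
case (a). If $m=0$, then $\chi=2$ and $h=\xi^{-2}g_0$ has constant sectional
curvature. This is case (b).

Otherwise $m=1$ and $b=\lambda_0$. Then $\chi=4$ and $U=2\lambda_0\xi$, so
$c=-\lambda_0<0$. The matrix $(\xi_{ik})$ is holomorphic, and by
\eqref{eq:HH} it is $\lambda_0$ times a unitary matrix. Hence it is constant.
By the Takagi factorization we may take $\xi_{ik}=\lambda_0\delta_{ik}$. Then
$\xi$ is $2\lambda_0|\re z|^2$ plus an affine function. After a translation,
$U=2\lambda_0\xi$ forces this affine function to vanish. This is case (d).

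\subsection{The product case}\label{subsec:product}
Suppose that $\tau\equiv0$ and that $S$ is not a multiple of $g$. Then $S$ is
parallel. By \eqref{eq:block} it has two eigenvalues, of multiplicities $1$
and $n-1$. So $g=g_1+g_2$ is a local product whose first factor is a curve.
The mixed curvature vanishes, so by \eqref{eq:curv} the eigenvalues are $-k/2$
and $k/2$ for a constant $k\neq0$. The two factors have holomorphic sectional
curvature $-k$ and $k$.

In a product frame, \eqref{eq:q} shows that $d\lambda=\frac{ak}2d\xi$ along
the first factor and $d\lambda=-\frac{ak}2d\xi$ along the second. Thus
\[
 \xi=u+v,\qquad \lambda=\tfrac{ak}2(u-v),
\]
where $u$ and $v$ are functions on the first and second factor. Equations
\eqref{eq:hess} and \eqref{eq:U} become
\[
 u_{i\bar j}=aku\,(g_1)_{i\bar j},\qquad
 v_{i\bar j}=-akv\,(g_2)_{i\bar j},\qquad
 |\partial u|^2+|\partial v|^2=\tfrac{ak}2(u^2-v^2)+b(u+v)^m .
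\]
If $n\geq3$, then $v$ is constant by Section~\ref{sec:reduction}, hence zero.
If $n=2$, we may exchange the factors. So we may assume that $u$ is
nonconstant.

Fix a point of the second factor, where $v=v_0$. Then
$|\partial u|^2=\frac{ak}2u^2+y(u)$ with $y=b(u+v_0)^m+\mathrm{const}$. The
formula \eqref{eq:bochner} on the curve gives
\[
 (y')^2-aku\,y'+\bigl((a-1)k-y''\bigr)\bigl(\tfrac{ak}2u^2+y\bigr)=0 .
\]
Continue this identity to $u\to\infty$. Since $m<2$, the coefficient of $u^2$
shows that $a=1$. Hence $\chi=2$, $m=0$ and $y$ is constant. Differentiating
$|\partial u|^2$ now shows that the $(2,0)$ part of $\Hess u$ vanishes, so
$\Hess u=ku\,g_1$.

Suppose that $v=0$, and put $\varphi=1/u$ and $g_\Sigma=u^{-2}g_1$. We have
$|du|^2=ku^2-c$. The conformal change formulas on a surface show that
$g_\Sigma$ has curvature $c$, that $|d\varphi|^2=k-c\varphi^2$, and that
$\Hess\varphi=-c\varphi\,g_\Sigma$. This is case (c).

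If $v\neq0$, then $n=2$, and in the same way $\Hess v=-kv\,g_2$. The tensor
\[
 \Hess\xi+\tfrac12\xi\operatorname{Ric}_g=\tfrac k2(u-v)\,g
\]
is a multiple of $g$, so $h=\xi^{-2}g$ is Einstein. A product of two surfaces
of opposite constant curvature is conformally flat. Hence $h$ has constant
sectional curvature, which is case (b).

We record that both times case (b) arose, $g$ had zero scalar curvature.

\subsection{The ordinary differential equation}
Now assume the situation of Proposition~\ref{prop:reduction}, and put
$x=\sigma-S_{n\bar n}\neq0$. By \eqref{eq:eigen}, $\partial x=-\tau$. Thus
$x_{ik}=0$, and for some constant $\beta$,
\[
 \sigma=-\beta-\tfrac12x,\qquad S_{n\bar n}=-\beta-\tfrac32x .
\]
We regard $\xi$ as a function of $x$, and primes now denote $d/dx$. The norm
$\Theta=|\partial x|^2$ is a function of $x$. By \eqref{eq:hess}, the matrix
$(x_{i\bar j})$ is diagonal, and $x_{\alpha\bar\alpha}=P$ is a function of
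$x$. Differentiating $\Theta$ gives $x_{n\bar n}=\Theta'$.

We can write $S_{i\bar j}=\sigma\delta_{ij}-(x/\Theta)x_ix_{\bar j}$. Hence
$S_{n\bar\alpha,\alpha}=-(xP/\Theta)x_n$, while \eqref{eq:dS} gives $-x_n$.
Also \eqref{eq:ricci} gives
$P'=-R_{n\bar\alpha\alpha\bar n}=\beta+x$. Therefore
\[
 \Theta=xP,\qquad P=\tfrac12x^2+\beta x+\mathrm{const}.
\]
The eigenvalues of $(\xi_{i\bar j})$ are $P\xi'$ and $(\Theta\xi')'$. After
eliminating $\lambda$, equations \eqref{eq:hess} and \eqref{eq:U} become
\begin{equation}\label{eq:ode}
 (P\xi')'=a\xi,\qquad
 Q:=xP(\xi')^2-P\xi\xi'+a\bigl(\beta+\tfrac12x\bigr)\xi^2=b\,\xi^m .
\end{equation}

\begin{lemma}\label{lem:ode}
Suppose that \eqref{eq:ode} has a positive solution on an interval where
$xP>0$. Then $P=\frac12x^2$, and for some $C>0$ either
\[
 a=10,\quad \xi=Cx^{-5},\quad b>0,
 \qquad\text{or}\qquad
 a=\tfrac29,\quad \xi=Cx^{1/3},\quad b=0 .
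\]
\end{lemma}

\begin{proof}
The first equation is linear, so $\xi$ continues along every path in
$\C\setminus\{P=0\}$. Since $m$ is real, every branch satisfies
\begin{equation}\label{eq:modulus}
 |Q|=|b|\,|\xi|^m
\end{equation}
away from its zeros. The point at infinity is a regular singular point. Its
growth exponents are the roots $s_+>0$ and $s_-=-1-s_+$ of $s(s+1)=2a$.

Suppose first that $P$ has two distinct roots. At a root $x_0$ both indicial
exponents are zero. So a solution is either holomorphic at $x_0$ or asymptotic
to $C\log(x-x_0)$ with $C\neq0$. In the second case, if $x_0\neq0$, then
\[
 Q\sim \frac{x_0P'(x_0)\,C^2}{x-x_0},
\]
which contradicts \eqref{eq:modulus}. At least one root is nonzero, and all
branches of $\xi$ are holomorphic there. Hence the branches span a single line
of solutions, which is invariant under monodromy.

The monodromy about the other root is a nontrivial unipotent matrix. Its only
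invariant line consists of the solutions holomorphic at that root. So $\xi$ is
entire, and hence a polynomial of degree $s=s_+\geq1$. Then $Q$ has degree
$2s+1$, because $s^2-s+a>0$. This contradicts \eqref{eq:modulus}, since $m<2$.

Therefore $P=\frac12(x-x_0)^2$ and $\beta=-x_0$. Put $r=x-x_0$ and continue
$\xi$ to $r>0$. Then $\xi=C_+r^{s_+}+C_-r^{s_-}$, and substitution gives
\[
 2Q=\sum_{\pm}\frac{s_\pm}2\,C_\pm^2\,r^{2s_\pm}
 \bigl((3s_\pm-1)r+(s_\pm-1)x_0\bigr)
 +C_+C_-\Bigl(1-2a-\frac{6ax_0}{r}\Bigr).
\]

Suppose that $C_+\neq0$. By \eqref{eq:modulus}, $Q=o(r^{2s_+})$ as
$r\to\infty$. This forces $s_+=\frac13$ and $x_0=0$, so $a=\frac29$ and
$m=-7$. Now \eqref{eq:modulus} gives $Q\to0$, whence $C_-=0$, $Q=0$ and $b=0$.

Suppose that $C_+=0$, and write $s=s_-<-1$. By \eqref{eq:modulus}, $|Q|$ is a
multiple of $r^{ms}$. This forces $x_0=0$ and $2s+1=ms$. So $s=-a/2$, and
$s(s+1)=2a$ gives $a=10$ and $s=-5$.

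In both cases $xP>0$ means $x>0$. When $a=10$ we have $Q=20C^2x^{-9}$, so
$b>0$.
\end{proof}

\subsection{Identification of the metric}
By Lemma~\ref{lem:ode}, $\Theta=\frac12x^3$ and $\sigma=-\frac12x$. We now put
$g$ in the form of Calabi's ansatz \cite{Calabi}. The vector field
$X=x_{\bar k}e_k$ is holomorphic and nonzero. Choose coordinates $(z,w)$ with
$X=\partial_w$. The function $\rho=x^{-2}$ satisfies
\[
 X\rho=-1,\qquad \rho_{\alpha\bar\beta}=-x^{-1}\delta_{\alpha\beta},\qquad
 \rho_{\alpha\bar n}=\rho_{n\bar n}=0 .
\]
Hence $\rho=-2\re w-\psi(z)$ with $\psi$ strictly plurisubharmonic, and
\begin{equation}\label{eq:calabi}
 \omega_g=x\,\ii\,\partial\bar\partial\psi
 +\Theta^{-1}\ii\,\partial x\wedge\bar\partial x
 =-2\ii\,\partial\bar\partial\sqrt\rho .
\end{equation}

At a given point we can change coordinates so that $\psi=|z|^2+O(|z|^4)$.
There the potential, restricted to $w=\mathrm{const}$, is
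$x\psi+\frac12\Theta\psi^2+\cdots$ up to a constant. Therefore a vector $v$
orthogonal to $X$ satisfies
\begin{equation}\label{eq:horizontal}
 H_g(v)=\frac{H_\psi(v)}x-\frac{2\Theta}{x^2}=\frac{H_\psi(v)}x-x ,
\end{equation}
where $H_\psi$ refers to the K\"ahler form $\ii\,\partial\bar\partial\psi$.
Since $H_g(v)=2\sigma=-x$, this form is flat. So we may take $\psi=|z|^2$, and
then $\omega_g=\frac12\rho^{-3/2}\omega_{\mathcal S}$.

The factor $\xi^{-2/a}$ is a multiple of $\rho^{-1/2}$ when $a=10$, and of
$\rho^{3/2}$ when $a=\frac29$. These are cases (e) and (f).

\subsection{The converse}
It suffices to check \eqref{eq:U}--\eqref{eq:curv}. In cases (a) and (d) take
$g=g_0$ and $S=0$, with $\xi=|z|^2$ and $\xi=2|\re z|^2$ respectively. Case
(b) is clear, since $H^D=H^{LC}$ when $\chi=2$. In case (c) take
$g=\varphi^{-2}g_\Sigma+g_F$, $\xi=1/\varphi$ and $\lambda=\frac k2\xi$, and
reverse the computation of Section~\ref{subsec:product}.

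In cases (e) and (f), define $g$ by \eqref{eq:calabi} with $\psi=|z|^2$. Then
$x=\rho^{-1/2}$ satisfies $x_{ik}=0$, and its complex Hessian has eigenvalues
$\frac12x^2$ and $\frac32x^2$. Now \eqref{eq:ricci} and \eqref{eq:horizontal}
give \eqref{eq:curv} with $\sigma=-\frac12x$ and $S_{n\bar n}=-\frac32x$. The
functions in Lemma~\ref{lem:ode} solve \eqref{eq:ode}. This completes the
proof of Theorem~\ref{thm:local}.\qed

\section{Complete metrics}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We work on the universal cover, where $g$ and $\xi$ are globally defined and
real analytic. An identity between them which holds on an open set therefore
holds everywhere. In this section, norms and Laplacians are those of $h$.

In case (a) with $\chi\neq4$, the function $\xi^{1/2-1/a}$ has gradient of
nonzero constant length. The same is true of $\xi^{-6}$ in case (f). A
positive function on a complete manifold cannot have this property. So these
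cases do not occur.

In case (b), the metric $g=\xi^2h$ has zero scalar curvature. This means that
\begin{equation}\label{eq:yamabe}
 \Delta\xi^{n-1}=n(n-1)c\,\xi^{n-1}.
\end{equation}
If $c=0$, then $\xi^{n-1}$ is a positive harmonic function on $\R^{2n}$, so
$h$ is K\"ahler. If $c>0$, then $g$ is a K\"ahler metric on $S^{2n}$, which is
impossible. Hence $c<0$.

In case (c), we have $|d\varphi|^2=k-c\varphi^2$ for $\varphi=1/\xi$. A
gradient line of $\varphi$ extends to a complete geodesic. Along it
$\varphi''=-c\varphi$, at first locally and then everywhere by analyticity.
Since $\varphi$ is positive and nonconstant, $c<0$ and $k<0$. The local model
is therefore part of the complete warped product over $\mathbb H^2$ with fibre
$\C\mathbb H^{n-1}$ and with $\varphi$ a multiple of the hyperbolic cosine of
the distance from a point.

The metric (a) with $\chi=4$ and the metrics (d) and (e) are homogeneous,
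hence complete. Two complete, simply connected, real analytic Riemannian
manifolds with isometric open subsets are isometric \cite[Chapter VI]{KN}.
When the local isometry is holomorphic, so is its extension. This proves
(i)--(iii).

It remains to exclude finite volume when $c<0$. In each case there is a
constant $\delta>0$ with
\begin{equation}\label{eq:sub}
 \Delta f\geq\delta|df|^2 .
\end{equation}
Indeed, in case (b), equation \eqref{eq:yamabe} reads
$\Delta f=(n-1)|df|^2-nc$. In case (c), $f=\log\varphi$ and
$\Delta f=(2n-3)|df|^2-2c$. In case (d), $\Delta f=n|df|^2$. In case (e),
$f=\frac12\log x+\mathrm{const}$ has $g$-trace
$f_{i\bar i}=\frac{n+1}4x>0$, and so $\Delta f\geq2(n-1)|df|^2$.

Both $df$ and $\Delta f$ descend to $M$. Let $\eta_R$ be a compactly supported
cutoff function which equals $1$ on a ball of radius $R$ and satisfies
$|d\eta_R|\leq2/R$. Multiply \eqref{eq:sub} by $\eta_R^2$ and integrate by
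parts. By the Cauchy--Schwarz inequality,
\[
 \int_M\eta_R^2|df|^2\leq\frac4{\delta^2}\int_M|d\eta_R|^2
 \leq\frac{16\operatorname{Vol}(M)}{\delta^2R^2}.
\]
If the volume is finite, we get $df=0$, so $h$ is K\"ahler. This is a
contradiction.
\end{proof}

\section{Threefolds with $J$-invariant curvature}\label{sec:three}

In this section $\nabla$ and $R$ are the Levi-Civita connection and curvature
of a Hermitian metric $h$, and $T$ is the Chern torsion. Put $V=T^{1,0}M$. The
letters $x,y,z$ denote vectors in $V$, and $u,w$ denote vectors in $\bar V$.

\subsection{A curvature identity}
In holomorphic coordinates, the Koszul formula shows that $\nabla_x$ preserves
$V$ and that $\nabla_w$ preserves $\bar V$. It also shows that the
$\bar V$-component $A_wx$ of $\nabla_wx$ is given by
\begin{equation}\label{eq:A}
 h(A_wx,y)=\tfrac12h\bigl(T(x,y),w\bigr).
\end{equation}
In particular $R$ vanishes on four vectors of the same type. The
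$J$-invariance of $R$ means that it also vanishes when exactly three of the
arguments have the same type.

Assume that $R$ is $J$-invariant and that $H^{LC}\equiv c$. Let $R_0$ be the
curvature tensor of constant sectional curvature $1$, and put
\[
 R'=R-cR_0,\qquad \nu(x,y;u,w)=R'(x,y,u,w).
\]
Then $R'$ satisfies both Bianchi identities, and it vanishes whenever at least
three arguments have the same type. Polarization gives $R'(x,w,x,w)=0$.
Together with the pair symmetry and the first Bianchi identity, this yields
\begin{equation}\label{eq:half}
 R'(x,u,y,w)=\tfrac12\,\nu(x,y;u,w).
\end{equation}
So $\nu$ determines $R'$. The next lemma holds in every dimension.

\begin{lemma}\label{lem:nu}
For all $x,y,w$ we have
\begin{equation}\label{eq:nu}
 \nu(x,y;A_wx,w)=0 .
\end{equation}
If $M$ is connected, then $\nu$ vanishes identically or nowhere.
\end{lemma}

\begin{proof}
Extend the vectors so that, at the given point, their derivatives have no
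component of their own type. By \eqref{eq:half}, $R'(y,w,x,w)$ vanishes
identically. Its derivative in a direction of $V$ differs from $\nabla R'$
only by terms with three arguments in $V$, and these vanish. Hence
\[
 (\nabla_xR')(y,w,x,w)=(\nabla_yR')(w,x,x,w)=0 .
\]
The second Bianchi identity now gives $(\nabla_wR')(x,y,x,w)=0$.
Differentiating $R'(x,y,x,w)=0$ along $w$ and using \eqref{eq:half}, we get
\[
 0=R'(A_wx,y,x,w)+R'(x,A_wy,x,w)+R'(x,y,A_wx,w)
 =\tfrac32\,\nu(x,y;A_wx,w).
\]

For the last assertion, the second Bianchi identity gives
\[
 (\nabla_xR')(y,z,u,w)=-(\nabla_uR')(y,z,w,x)-(\nabla_wR')(y,z,x,u).
\]
On the right, $R'$ has three arguments in $V$, so both terms are bilinear in
$A$ and $\nu$. Conjugation gives the same for derivatives along $\bar V$. Thus
$\nu$ satisfies a homogeneous linear differential equation along every curve.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:three}}
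If $\nu\equiv0$, then $h$ has constant sectional curvature. Otherwise $\nu$
vanishes nowhere, and we show that $h$ is LCK.

Fix a point, and use $h$ to regard $\nu$ as an endomorphism of $\Lambda^2V$.
Write $T_x=T(x,\cdot)$. Since $n=3$, a nonzero value $\nu(x\wedge y)$ is
decomposable, say $y_1\wedge y_2$. By \eqref{eq:A}, equation \eqref{eq:nu}
says that
\[
 h(T_xy_1,w)\,h(y_2,w)=h(T_xy_2,w)\,h(y_1,w)\qquad\text{for all }w .
\]
By unique factorization of polynomials, $T_x$ acts as a scalar on the plane
spanned by $y_1$ and $y_2$.

Suppose that $\nu$ has rank at least two. For general $x$, the space
$\nu(x\wedge V)$ has dimension two. So $T_x$ is a scalar on two distinct
planes. These planes meet in a line and span $V$, so $T_x$ is a scalar. As
$T_xx=0$, we get $T_x=0$, and hence $T=0$ at this point.

Suppose that $\nu$ has rank one, and let $\Pi\subset V$ be the plane
determined by its image. Then $T_x$ acts on $\Pi$ as a scalar $\psi(x)$ for
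general $x$, and so for all $x$ by linearity. The linear form $\psi$ vanishes
on $\Pi$, because $T_xx=0$. Since $\Pi$ has codimension one, it follows that
\begin{equation}\label{eq:trace}
 T(x,y)=\psi(x)y-\psi(y)x\qquad\text{for all }x,y\in V .
\end{equation}

Thus \eqref{eq:trace} holds at every point. The form $\psi$ is smooth, being
half the trace of $T$. Equation \eqref{eq:trace} means that
$d\omega_h=\theta\wedge\omega_h$ with $\theta=\psi+\bar\psi$. Then
$d\theta\wedge\omega_h=0$, and $d\theta=0$ because $n=3$. So $h$ is LCK, and
Theorem~\ref{thm:local} applies with $\chi=2$. For this value the metric (a)
is flat. Cases (a) and (b) are therefore excluded by $\nu\neq0$, and $h$ is
K\"ahler or of type (c).

Finally, suppose that $M$ is compact, or that $h$ is complete and $c\geq0$. If
$h$ is LCK, then it is K\"ahler by Theorem~\ref{thm:complete}. Otherwise $h$
has constant sectional curvature $c$. The round sphere $S^6$ has no orthogonal
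complex structure \cite{LeBrun}, and neither does a compact real hyperbolic
six-manifold \cite{Gauduchon}. Hence $c=0$ and $h$ is flat.\qed

\end{document}
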